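\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bfm}{\mathbf m}
\newcommand{\btau}{\boldsymbol\tau}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rigid Flattening of All Polyhedral Manifolds \\
       using Slits of Arbitrarily Small Total Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite polyhedral manifold in 3D can be flattened as
\emph{rigid origami} after cutting slits of arbitrarily small total length.
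Finitely many rigid panels, hinged along creases that never move, fold
continuously into a plane without crossing. The Bellows Theorem shows that a
closed surface has to be cut for this to be possible, and Abel, Connelly,
Demaine, Demaine, Hull, Lubiw, and Tachi asked how much cutting is needed. The
answer is that any positive length is enough, whatever the shape or topology.
The earlier general method for flattening polyhedra uses infinitely many
creases and slides them over the surface. Our main tool is a rigid pleated
mechanism that turns a corner by an almost arbitrarily prescribed function of
time. A chain of these mechanisms along each edge leaves a very small error,
which tiny cuts absorb exactly. We also show that a polyhedron with negligible
holes can be rigidly folded to approximate a scale model of itself.
\end{abstract}


\section{Introduction}

A paper carton is easy to crush because its creases can travel through the
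paper. A container made of steel plates and hinges has no such freedom. Can it
be designed to collapse anyway? If it is sealed, the answer is no. By the
Bellows Theorem \cite{Sab98,CSW97}, a closed surface made of finitely many rigid
panels encloses a constant volume. A convex one cannot move at all, however
many hinges are added \cite{Con80}, and it remains rigid even when suitably
placed holes are cut in its faces \cite{CG17}.

Research on the flattening problem \cite[Chapter~18]{DO07} has mostly avoided
this obstruction by allowing creases to move. Flattening motions of this kind
were found for convex polyhedra \cite{INV12,ADD14} and for semi-orthogonal
polyhedra \cite{DDIN16}. Abel, Demaine, Demaine, Ku, Lynch, Itoh, and Nara
\cite{ADD21} then flattened every polyhedral manifold, using countably many
creases. They also asked how much of the surface can be made of rigid panels,
and confined the moving creases to an arbitrarily small area. That flexible
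area is thin but not short: it follows the edges of the polyhedron along their
whole length.

The other way around the obstruction is to open the surface. Rigid folding of
an open box, the shopping bag problem, is studied in \cite{BDD09,WY11}. Abel,
Connelly, Demaine, Demaine, Hull, Lubiw, and Tachi \cite{ACD15} posed the
general question of how much a convex polyhedron must be cut before it can be
flattened with rigid panels. They showed that a slit of length $0.046$ suffices
for the regular tetrahedron with unit edges. This left open whether the
necessary length of cut has a positive lower bound, even for the tetrahedron.

In this paper we show that there is no such lower bound for any polyhedral
manifold, convex or not. Once cuts of negligible total length are allowed,
neither moving creases nor infinitely many creases are needed.

\subsection{Approach}

We imitate the linear motion that squashes space onto a horizontal plane.
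Following \cite{DDIN16,ADD21}, we slice the polyhedron into thin horizontal
slabs and pleat each face once per slab, at the same place as in \cite{ADD21}.
Storing excess length in fine corrugations is an idea that goes back to Nash and
Kuiper \cite{Nas54,Kui55}, and for polyhedra to Burago and Zalgaller
\cite{BZ96}. Neighborhoods of the vertices can be cut away cheaply. The
difficulty is at the edges, where the pleats of two faces do not fit together.
Cutting out the misfit costs an amount proportional to the slab height in each
slab, so making the slabs thinner gains nothing.

We instead carry the pleats around the edge through a long sequence of zigzag
creases, called \emph{seams}. The resulting pattern is a flat-foldable
quadrilateral mesh, a known generalization of the Miura-ori
\cite{Tac09,FDJP20}. Such meshes have been used to approximate target shapes
\cite{DVTM16}; here we must control an entire motion. Each seam turns the
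pleated sheet by an explicit function of time, and we show that sums of these
functions are dense in a suitable space. Thus the sheet can be made to follow
the changing dihedral angle as accurately as we please.

Four tiny holes per slab then make the motion exact. One lets the original edge
unfold at the start, while the seams take over its angle. The other three act
as hinges of very small range, which correct the remaining error in position and
direction. These holes can be arbitrarily small \emph{relative to the slab
height}, which is the source of the gain.

\subsection{Outline}

Section~\ref{sec:model} defines the model. Section~\ref{sec:sheets} constructs
the gadgets, and Section~\ref{sec:wedges} chains them together to flatten the
neighborhood of one edge. Section~\ref{sec:proof} assembles the edges, converts
holes into slits, and proves the following theorem.
Section~\ref{sec:bellows} relates it to the Bellows Theorem.

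\begin{theorem}\label{thm:main}
Let $P$ be a compact polyhedral 2-manifold embedded in $\R^3$, possibly with
boundary and possibly non-orientable, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] One can cut finitely many slits in $P$, of total length less than
$\epsilon$ and without removing or detaching any material, so that the slit
surface has a noncrossing rigid flattening with finitely many creases.
\item[(b)] Alternatively, one can remove finitely many disjoint polygonal holes,
whose perimeters and diameters sum to less than $\epsilon$, so that the rest has
a rigid flattening with finitely many creases that is an embedding at every time
before the last. For a generic choice of vertical direction, this motion can be
kept within $\epsilon$ of the linear motion
$(x,y,z)\mapsto(x,y,z\cos t)$, $0\le t\le\pi/2$.
\end{enumerate}
\end{theorem}


\section{Model}\label{sec:model}

We assume that the faces of $P$ are triangles, and that all material has zero
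thickness. A \emph{rigid folding motion} of a compact polyhedral surface is a
continuous family of maps $f_t$ from the surface to $\R^3$, together with a
single finite triangulation, such that every $f_t$ is an isometry on every
triangle. The triangles are the \emph{panels}. Rigid folding motions can be
concatenated by overlaying their triangulations. A \emph{rigid flattening}
starts at the given position of the surface and ends in a plane. We use the same
terms for unbounded periodic surfaces with finitely many polygonal panels per
period.

When a surface is slit, the two banks of each slit become separate boundary
segments. A motion is \emph{noncrossing} if it is a uniform limit of isotopies,
that is, of continuous families of embeddings. Layers may therefore touch but
may not pass through each other.

Most of our motions have a stronger property. Throughout, let
\[
 I=[0,\pi/2],\qquad \sigma=\cos t,\qquad D_t(x,y,z)=(x,y,\sigma z).
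\]
A motion $(f_t)_{t\in I}$ is \emph{clean} if the \emph{unsquashed} maps
$\tilde f_t=D_t^{-1}f_t$ extend continuously to $t=\pi/2$ and are injective for
every $t\in I$, including $\pi/2$. A clean motion is injective for $t<\pi/2$ and
ends in the plane $z=0$, where the heights under $\tilde f_{\pi/2}$ give the
order of the layers. This notion lets us apply compactness and perturbation
arguments up to and including the flat state.


\section{Flattening Pleated Sheets}\label{sec:sheets}

All gadgets in this section are folded from an infinite plane of paper with
coordinates $(\xi,\eta)$, and are periodic under $\tau_0=(1,0)$. The words
\emph{left} and \emph{right} refer to decreasing and increasing $\eta$. Boldface
letters denote the folded images of points and vectors of the paper.

\subsection{Parameterization}\label{sec:param}

Fix a unit vector $\tau=(k,0,\bar k)$ with $k,\bar k>0$. It will be the
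direction of an edge of $P$. At time $t$, the period $\tau_0$ will be mapped to
$\btau=D_t\tau$. Put
\[
 s=|\btau|=\sqrt{k^2+\bar k^2\sigma^2},\qquad
 Y=\tfrac12\,\bar k^2\, s\sin t\cos t .
\]
The function $s$ decreases strictly from $1$ to $k$. The function $Y$ has simple
zeros at the two ends of $I$, is positive in between, and is at most $\sigma/2$.

We use the moving orthonormal frame $\btau/s$, $(0,1,0)$,
$(-\bar k\sigma,0,k)/s$, and write vectors in it as $(a,\zeta)\in\R\times\CC$.
We call $a$ the \emph{axial coordinate} and $\zeta$ the \emph{shadow}. Put
$\tilde\zeta=\re\zeta+i\,\sigma^{-1}\im\zeta$. The Cartesian coordinates of
$D_t^{-1}(a,\zeta)$ are
\[
 \Bigl(\frac{ka-\bar k\sigma^2\im\tilde\zeta}{s},\ \ \re\tilde\zeta,\ \
 \frac{\bar ka+k\im\tilde\zeta}{s}\Bigr).
\]
This linear function of $(a,\tilde\zeta)$ has determinant $1$ and is continuous
in $t\in I$. So cleanness can be tested in the \emph{unsquashed coordinates}
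$(a,\tilde\zeta)$.

Call a function $\zeta\colon I\to\CC$ \emph{regular} if it is smooth and
$\zeta(\pi/2)$ is real. In that case $\tilde\zeta$ is smooth on $I$. To
\emph{rotate by $\theta$} means to multiply shadows by $e^{i\theta}$. On
unsquashed shadows this acts by the matrix
\[
 \begin{pmatrix}\cos\theta&-\sigma\sin\theta\\
 \sigma^{-1}\sin\theta&\cos\theta\end{pmatrix},
\]
which is smooth and invertible on all of $I$ if $e^{i\theta}$ is regular. Such
rotations preserve cleanness, and so do smooth translations with regular shadow.

\subsection{Face Pleats}\label{sec:pleat}

A \emph{type} is a triple $T=(c,b,\nu)$ with $|c|<k$ and $b,\nu\in\{\pm1\}$. It
determines orthonormal vectors $e=(c,\sqrt{1-c^2})$ and
$e^\perp=(\sqrt{1-c^2},-c)$ in the paper, and widths $w_1,w_2>0$ given by
\[
 w_1+w_2=\sqrt{1-c^2},\qquad w_1-w_2=b\sqrt{k^2-c^2}.
\]
The product $w_1w_2=\bar k^2/4$ is the same for all types. The \emph{sheet} of
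type $T$ has \emph{main creases} $j\tau_0+\R e$ and \emph{side creases}
$j\tau_0+w_1e^\perp+\R e$, for $j\in\Z$. They divide the paper into strips of
alternating widths $w_1$ and $w_2$.

To fold the sheet, put $d=\sqrt{s^2-c^2}$, and place the main creases by sending
$\tau_0$ to $\btau=(s,0)$ and $e$ to $\be=(c/s,d/s)$. Consecutive main creases
are then at distance $d$, measured along the unit vector $(d/s,-c/s)$. The two
strips between them form a roof whose cross section has sides $w_1,w_2,d$. By
Heron's formula, its height is
\[
 \frac{\sqrt{(1-s^2)(s^2-k^2)}}{2d}=\frac{Y}{sd}.
\]
The foot of its altitude is at distance $(d^2+w_1^2-w_2^2)/2d$ from the first
main crease. The sign $\nu$ selects the side on which the roof rises. Thus a
point $p=w_1e^\perp+\mu e$ of the first side crease has shadow
\begin{equation}\label{eq:shadow}
 \frac{A+i\nu Y}{sd},\qquad\text{where}\quad
 A=\Bigl(\mu-\frac c2\Bigr)d^2-\frac c2\,(w_1^2-w_2^2).
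\end{equation}
In particular,
\begin{equation}\label{eq:det}
 \det(\btau,\be,\bp)=\nu Y/s .
\end{equation}
In unsquashed coordinates this determinant is $\frac12\nu\bar k^2\sin t$, which
is nonzero for $0<t\le\pi/2$. At $t=0$ the sheet is an unfolded plane. Hence
this \emph{standard motion} of the sheet is clean.

Now take any plane in $\R^3$ that is neither horizontal nor vertical, with slope
angle $\phi$. Its \emph{pleating with spacing $h$} has main creases at the
heights $z\in h\Z$, which move by $D_t$. A side crease divides each strip into a
lower and an upper part in the ratio $(1+\cos\phi):(1-\cos\phi)$, and rises on
the upper side of the squashed plane. If the plane contains the line $\R\tau$
and $h=\bar k$, this is the standard motion of a sheet followed by a rotation
with $e^{i\theta}$ regular. Indeed, let $c$ be the inner product of $\tau$ with a
horizontal unit vector in the plane. Then a strip has width $\sqrt{1-c^2}$, and
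its horizontal projection has width $\sqrt{k^2-c^2}>0$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.3]
\foreach \j in {0,1,2}{\draw (-1.8,\j)--(0,\j)--(2.4,{\j+0.48});}
\foreach \j in {0,1}{
  \draw[dashed] (-1.8,{\j+0.65})--(0.7,{\j+0.65})--(2.4,{\j+0.99});
  \draw[very thick] (0,\j)--(0.7,{\j+0.65})--(0,{\j+1});}
\node[below] at (0,0) {$0$};
\node[above left] at (0,1) {$\tau_0$};
\node[below right] at (0.65,0.68) {$p$};
\node at (-1.3,0.3) {$T$};
\node at (1.9,0.63) {$T'$};
\begin{scope}[xshift=5.6cm]
\foreach \j in {0,1,2}{\draw (-1.8,\j)--(1.8,\j);}
\foreach \j in {0,1}{
  \draw[dashed] (-1.8,{\j+0.6})--(-0.22,{\j+0.6});
  \draw[dashed] (0.22,{\j+0.6})--(1.8,{\j+0.6});
  \draw[thick] (0,\j)--(-0.22,{\j+0.6})--(0,{\j+1})--(0.22,{\j+0.6})--cycle;
  \draw (0,\j)--(0,{\j+0.38});
  \draw (0,{\j+0.82})--(0,{\j+1});
  \filldraw[fill=gray!60] (-0.22,{\j+0.6})--(0,{\j+0.38})--(0.22,{\j+0.6})--(0,{\j+0.82})--cycle;}
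\node[below] at (0,0) {$0$};
\node[below left] at (-0.18,0.6) {$m_-$};
\node[below right] at (0.2,0.6) {$m_+$};
\end{scope}
\end{tikzpicture}
\caption{Schematic crease patterns of [Left] a seam and [Right] a joint, with
holes shaded. The $\xi$-axis points up. Side creases are dashed.}
\label{fig:gadgets}
\end{figure}

\subsection{Seam Gadget}

Let $T$ and $T'$ be types; primes will mark the data of $T'$. Let $p$ be a point
off the $\xi$-axis that lies on the first side crease of both sheets; see
Figure~\ref{fig:gadgets} [Left]. Let $\Gamma$ be the periodic zigzag through
$0,p,\tau_0,p+\tau_0,\dots$, with edge vectors $p_1=p$ and $p_2=\tau_0-p$. Since
$p_j\cdot e^\perp=w_j>0$, we can write
\[
 p_j=|p_j|\,(e\cos a_j+e^\perp\sin a_j),\qquad 0<a_j<\pi,
\]
and define $a_j'$ in the same way. The two sides of $\Gamma$ are
$\Gamma-\R_{\ge0}e$ and $\Gamma+\R_{\ge0}e'$. Crease them as sheets of types $T$
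and $T'$ respectively. We call this pattern a \emph{seam} if it satisfies
Kawasaki's condition
\begin{equation}\label{eq:kawasaki}
 a_1'=\pi-a_2,\qquad a_2'=\pi-a_1 .
\end{equation}

The two standard motions map $0,p,\tau_0$ to congruent triangles. So the two
sides fit together along $\Gamma$ if the left one follows its standard motion
and the right one is also rotated through a suitable angle. We call that angle
the \emph{turn} of the seam. In the seams we use, $A$ and $A'$ are nonzero and
of equal sign for $t<\pi/2$. By \eqref{eq:shadow}, the turn is then
\begin{equation}\label{eq:turn}
 \nu\arctan(Y/A)-\nu'\arctan(Y/A').
\end{equation}
We need two kinds of seams.

\paragraph{Gentle seams.}
Write $c=\sin\gamma$ with $|\gamma|<\pi/2$. For a small \emph{step}
$\delta\ne0$, let $c'=\sin(\gamma+\delta)$ and $b'=-b$, with $\nu'$ arbitrary.
Let $p$ be the intersection of the two first side creases. Then
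$a_j'=a_j-\delta$, and $w_1w_2=w_1'w_2'$ gives
$\sin a_1\sin a_2=\sin a_1'\sin a_2'$. Because $a_1-a_2=a_1'-a_2'$, it follows
that $\cos(a_1+a_2)=\cos(a_1'+a_2')$. These two sums are distinct and lie in
$(0,2\pi)$, so they add up to $2\pi$. This proves \eqref{eq:kawasaki}.

Since $w_1'=w_2+O(\delta)$, the coordinates of $p$ along the two creases are
\[
 \mu=\frac{w_1\cos\delta-w_1'}{\sin\delta}=\frac{b\sqrt{k^2-c^2}}{\delta}+O(1),
 \qquad \mu'=w_1\sin\delta+\mu\cos\delta=\mu+O(1).
\]
Thus $A$ and $A'$ both equal $b\,d^2\sqrt{k^2-c^2}/\delta+O(1)$. For small
$\delta$ they do not vanish on $I$, and in particular $p$ is off the axis. The
turn is $Y$ times a smooth function on $I$, and equals
\begin{equation}\label{eq:gentle}
 Y\cdot\bigl((\nu-\nu')\,b\,\delta\,G_c+O(\delta^2)\bigr),\qquad
 G_c(t)=\frac1{(s^2-c^2)\sqrt{k^2-c^2}} .
\end{equation}
The error term is uniform for $t\in I$ and $c$ in a compact subset of $(-k,k)$.

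\paragraph{The mirror seam.}
Let $T^*=(k/2,1,1)$. Take $T=T^*$, $T'=(k/2,1,-1)$, and $\mu=cw_1/(w_1-w_2)$.
Then $\cot a_1=\mu/w_1$ and $\cot a_2=(c-\mu)/w_2$ are opposite, so
\eqref{eq:kawasaki} holds. Substitution in \eqref{eq:shadow} gives
\[
 A=A'=\frac{c\,(w_1+w_2)}{2(w_1-w_2)}\,\bar k^2\sigma^2 .
\]
The turn is therefore $2\arctan(Ks\tan t)$ for a constant $K>0$. It is smooth on
$I$, starts at $0$, and first reaches $\pi$ at $t=\pi/2$, with positive
derivative.

\begin{lemma}\label{lem:seam}
The motions of gentle seams and of the mirror seam are clean.
\end{lemma}

\begin{proof}
The unsquashed motions are continuous by Section~\ref{sec:param}, and at $t=0$
the paper is unfolded. Let $0<t<\pi/2$. The folded zigzag spans a plane $\Pi$.
By \eqref{eq:det}, the components of $\be$ and $\be'$ normal to $\Pi$ are nonzero
and have ratio $\nu/\nu'$. Each side of the seam is embedded. If $\nu=\nu'$,
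they lie on opposite sides of $\Pi$, and we are done.

If $\nu=-\nu'$, then $\be+\be'$ lies in $\Pi$. Let $\hat\bp_j=\bp_j/|p_j|$.
Folding preserves angles within panels, so \eqref{eq:kawasaki} gives
$(\be+\be')\cdot\hat\bp_1=\cos a_1-\cos a_2=-(\be+\be')\cdot\hat\bp_2$. Hence
\begin{equation}\label{eq:bisector}
 \be+\be'=\frac{\cos a_1-\cos a_2}{1-\hat\bp_1\cdot\hat\bp_2}\,
 (\hat\bp_1-\hat\bp_2).
\end{equation}
The numerator is nonzero because $p$ is off the axis. The denominator is
positive on all of $I$, because $|\bp_1+\bp_2|=s<|p_1|+|p_2|$.

A common point of the two sides has the form
$\mathbf x-\lambda\be=\mathbf x'+\lambda'\be'$, with $\mathbf x,\mathbf x'$ on
the folded zigzag and $\lambda,\lambda'\ge0$. Comparing normal components gives
$\lambda=\lambda'$, so $\mathbf x-\mathbf x'=\lambda(\be+\be')$. A difference of
two points of the zigzag never has coefficients of opposite signs in the basis
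$\bp_1,\bp_2$. By \eqref{eq:bisector}, $\lambda=0$.

This argument uses only the determinants \eqref{eq:det} and the linear relation
\eqref{eq:bisector}. In unsquashed coordinates both pass to the limit
$t=\pi/2$, where the determinants and the coefficient remain nonzero. So the
argument applies there too.
\end{proof}

\subsection{Steering Gadget}

When seams are placed one after another, their turns add. The next lemma shows
that the sum can be prescribed almost freely.

\begin{lemma}\label{lem:steer}
Let $T$ and $T'$ be types, let $g\colon I\to\R$ be continuous, and let
$\kappa>0$. There is a finite sequence of gentle seams leading from $T$ to $T'$
whose total turn is within $\kappa Y$ of $gY$ at all times. Moreover, each
partial sum of the turns is within $\kappa Y$ of $\lambda gY$ for some constant
$\lambda\in[0,1]$.
\end{lemma}

We call this a \emph{steering sequence} with \emph{target} $g$ and
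\emph{accuracy} $\kappa$.

\begin{proof}
First let $g=0$. Write the required change of $\gamma$ as a sum of $n$ nonzero
steps of size $O(1/n)$. Choose the parity of $n$ to obtain the required $b$, and
reverse $\nu$ at one of the steps if necessary. By \eqref{eq:gentle}, all partial
sums are $O(Y/n)$. So we can change type with negligible turn.

Next, start from any type $(c,b,\nu)$ and use four gentle seams with steps
$\delta,-\delta,-\delta,\delta$, reversing $\nu$ at the first and third. This
\emph{block} returns to the type it started from. Its total turn is
$Y(4\nu b\delta G_c+O(\delta^2))$, where $\delta$ may have either sign.

The functions $G_c$ span a dense subspace of $C(I)$. Indeed, their closed span
contains $1/(s^2-x)$ for $0\le x<k^2$, and hence all its derivatives with
respect to $x$ at $0$. These are multiples of $s^{-2},s^{-4},s^{-6},\dots$. As
$s^{-2}$ is positive and injective on $I$, the Stone--Weierstrass theorem
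applies.

Choose a finite sum $\hat g=\sum_j\alpha_jG_{c_j}$ within $\kappa/2$ of $g$, with
all $\alpha_j\ne0$. A \emph{round} visits the types $(c_j,1,1)$ in order, and at
each performs a block with $\delta=\alpha_j/4n$. All changes of type are made
with accuracy $1/n^2$. A round has total turn $Y(\hat g/n+O(1/n^2))$, and its
partial sums are $O(Y/n)$. Perform $n$ rounds and then change type to $T'$. For
large $n$ both conclusions hold.
\end{proof}

\subsection{Joint Gadget}

The turn of a seam is dictated by $t$. A \emph{joint} has a turn that we can
adjust, at the price of one small hole per period; see
Figure~\ref{fig:gadgets} [Right]. As with the slit of \cite{ACD15}, the purpose
of the opening is to let one distance vary slightly.

In the sheet of type $T^*$, let $o$ be the point where a side crease crosses the
segment from $0$ to $\tau_0$. For small $\rho>0$, put $m_\pm=o\pm\rho e$ and
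$o_\pm=o\pm\rho\tau_0$. Remove the interior of the quadrilateral $m_-o_-m_+o_+$.
What remains of the quadrilateral $0\,m_-\tau_0\,m_+$ is divided into the four
triangles $0\,o_-m_\pm$ and $\tau_0\,o_+m_\pm$. Repeat this periodically. The
paper to the left of these quadrilaterals follows the standard motion. The paper
to their right is also rotated by an angle $\chi$, the \emph{turn} of the joint.

It remains to place $o_\pm$. Let $\zeta_\pm$ be the shadows of $m_\pm$ in the
standard motion. By \eqref{eq:shadow},
$\zeta_-\overline{\zeta_+}=X+2i\rho Y/s^2$, where $X$ is real and smooth with
$X(0)<0$. After the rotation, the distance $\ell=|\bfm_+-\bfm_-|$ satisfies
\begin{equation}\label{eq:ell}
 4\rho^2-\ell^2=2X(\cos\chi-1)+\frac{4\rho Y}{s^2}\sin\chi .
\end{equation}
The point $\mathbf o_-$ must lie at prescribed distances from $0$, $\bfm_-$, and
$\bfm_+$. Solving for it gives
\begin{equation}\label{eq:apex}
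 \mathbf o_-=\beta_-\bfm_-+\beta_+\bfm_+\pm\sqrt{\beta_0}\;\bfm_-\times\bfm_+,
\end{equation}
where $\beta_-,\beta_+,\beta_0$ are smooth functions of $\ell^2$ as long as
$\bfm_-$ and $\bfm_+$ are independent.

At $t=0$, one solution is the simple fold along the $\xi$-axis. As $\chi$ goes
from $0$ to $\pi$ in this fold, $\ell$ decreases from $2\rho$ to some $\ell_0$.
It follows that the coefficients are smooth for $\ell_0<\ell\le2\rho$, and that
$\beta_0$ is positive there except at $\ell=2\rho$, where it vanishes. Fix the
sign in \eqref{eq:apex} to agree with the simple fold. Treat $o_+$ in the same
way, with $\tau_0$ in place of $0$. This defines the joint whenever
$\ell_0<\ell\le2\rho$. For $\chi=0$ it agrees with the standard motion.

\begin{lemma}\label{lem:joint}
Given $\rho$ and $\chi_0\in(0,\pi)$, there are $v_0>0$ and $t_0\in(0,\pi/2)$
such that the joint is defined in each of the following ranges:
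\begin{enumerate}
\item[(i)] $\chi=vY(t)$, with $(t,v)\in I\times[0,v_0]$;
\item[(ii)] $(t,\chi)\in[0,t_0]\times[0,\chi_0]$.
\end{enumerate}
In unsquashed coordinates, it is injective and depends continuously on these
parameters.
\end{lemma}

\begin{proof}
In range (i), equation \eqref{eq:ell} becomes
$4\rho^2-\ell^2=vY^2(4\rho/s^2+O(v))$, where the last factor is smooth in
$(t,v)$. So the joint is defined for small $v_0$. By \eqref{eq:apex}, each vertex
differs from its standard position by $Y$ times a continuous function of $(t,v)$
that vanishes at $v=0$. The same holds for the direction of the creases on the
right. Since $Y/\sigma$ is continuous on $I$, the unsquashed configuration is
continuous in $(t,v)$. At $v=0$ it is injective.

In range (ii), take $t_0$ so small that $X<0$ on $[0,t_0]$. Both terms in
\eqref{eq:ell} are then nonnegative, so $\ell\le2\rho$. We have $\ell>\ell_0$ at
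$t=0$, and hence throughout the range if $t_0$ is small. At $t=0$ the
configuration is a simple fold by less than $\pi$, which is injective.

In both cases we therefore have a small perturbation of a compact family of
injective configurations. The left and right parts are each injective. Their
unsquashed shadows stay within a bounded distance of two rays, and the angle
between the rays is bounded away from zero. So a collision could only occur
within a bounded distance of the axis, between points a bounded number of periods
apart. By periodicity, it suffices to check a finite triangulated piece. For
maps that are linear on the simplices of a finite complex, injectivity is an
open condition on the vertex positions. This completes the proof.
\end{proof}


\section{Flattening Wedges}\label{sec:wedges}

A \emph{wedge} is a union of two non-coplanar half-planes bounded by the line
$\R\tau$, neither of them vertical. In this section we connect the pleatings of
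the two half-planes by a chain of gadgets.

\subsection{Chains}

Take gadgets $C_1,\dots,C_N$, each a seam or a joint, where $C_j$ leads from type
$T_{j-1}$ to type $T_j$. Choose \emph{lengths} $L_1,\dots,L_{N-1}$ and a point
$q_1$ of the paper. Translate the pattern of $C_j$ to the \emph{base point}
$q_j$, where $q_{j+1}=q_j+L_je_j$. If the lengths are large, the zigzags and
quadrilaterals of different gadgets lie in disjoint bands parallel to the
$\xi$-axis. Between $C_j$ and $C_{j+1}$ lies a piece of a sheet of type $T_j$.
We call this pattern a \emph{chain}.

To fold it, choose a smooth angle $\theta_0(t)$ with $e^{i\theta_0}$ regular, and
a smooth position $\mathbf q_1(t)$ with regular shadow. Let $\theta_j$ be
$\theta_0$ plus the turns of $C_1,\dots,C_j$, and put
\begin{equation}\label{eq:chain}
 u_j=e^{i\theta_j}d_j/s,\qquad
 \mathbf q_{j+1}=\mathbf q_j+L_j\,(c_j/s,\ u_j).
\end{equation}
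Rotate the motion of $C_j$ by $\theta_{j-1}$ and translate it by $\mathbf q_j$.
Consecutive gadgets then agree on the sheet between them, so we obtain a rigid
folding motion of the chain.

Each of our joints will be of one of two kinds. An \emph{adjustable} joint has
turn $v(t)Y$, where $v\colon I\to[0,v_0]$ is a continuous function to be chosen
later. A \emph{prescribed} joint has a fixed smooth turn with values in
$[0,\chi_0]$ that vanishes for $t\ge t_0$.

\begin{lemma}\label{lem:chain}
Suppose that there is a continuous family of real linear forms
$\Lambda_t\colon\CC\to\R$ with $\Lambda_t(\tilde u_j)>0$ for all $j=0,\dots,N$,
all $t\in I$, and all values of the adjustable parameters in $[0,v_0]$. Then
there is an $L$ such that the motion is clean whenever all lengths are at least
$L$, for every choice of the adjustable turns.
\end{lemma}

\begin{proof}
The time and the adjustable parameters range over a compact set. Fix their
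values; the constants below are independent of these values and of the lengths.
For a point $x$ of the paper, let $H(x)$ be $\Lambda_t$ of its unsquashed shadow.
The main creases through the base points form a path that is a graph over the
$\eta$-axis. Along it, $H$ increases with $\eta$ at a rate bounded below by a
positive constant. By periodicity, $H(x)$ is within a constant of the value of
$H$ at the point of this path with the same $\eta$.

Two points with the same unsquashed image therefore have $\eta$-coordinates
differing by at most a constant. If $L$ is large, both belong to a single gadget
together with its two adjacent sheets. By Lemmas~\ref{lem:seam} and
\ref{lem:joint}, they are equal.
\end{proof}

\subsection{Closing the Chain}

\begin{lemma}\label{lem:wedge}
Consider a wedge and a sufficiently small $\rho>0$. One can remove four
$\tau$-periodic rows of holes, each hole lying within distance $\rho$ of its
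center, so that the rest has a clean rigid flattening $f_t$ with
$f_t(x+\tau)=f_t(x)+D_t\tau$. Outside a bounded distance from the edge, $f_t$
agrees with the pleatings of the two half-planes with spacing $\bar k$. One row
is centered on the edge, and the four rows are at least unit distance apart
along the surface.
\end{lemma}

\begin{proof}
Unfold the wedge so that its half-planes become $\eta\le0$ and $\eta\ge0$. By
Section~\ref{sec:pleat}, their pleatings are sheets of some types $T_a$ and
$T_b$, rotated by angles $\theta_a$ and $\theta_b$. Let $u_a$ and $u_b$ be the
shadows of their crease directions. These directions are horizontal, so $D_t$
fixes them, and together with $\tau$ they form a basis of $\R^3$. Hence
\begin{equation}\label{eq:indep}
 \tilde u_a\text{ and }\tilde u_b\text{ are linearly independent for every }
 t\in I.
\end{equation}
Equivalently, with $\Theta=\theta_b-\theta_a$, the continuous function
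$\sin\Theta/\sigma$ never vanishes on $I$. After exchanging the half-planes if
necessary, we may assume that $0<\Theta<\pi$ for $t<\pi/2$. The final value
$\Theta(\pi/2)$ is $0$ or $\pi$.

We construct a chain whose first and last sheets move exactly like the two
pleatings.

\medskip\noindent\emph{Step 1: splitting the angle.}
Let $M$ be the turn of the mirror seam if $\Theta(\pi/2)=\pi$, and let $M=0$
otherwise. Apply Lemma~\ref{lem:joint} with $\chi_0=\Theta(0)$, and decrease
$t_0$ until $\chi_0+M<\pi$ on $[0,t_0]$. Choose a smooth function
$\chi\colon I\to[0,\chi_0]$ with $\chi(0)=\chi_0$ that vanishes for $t\ge t_0$.
Then $\Theta-\chi-M$ vanishes at both ends of $I$, so
\[
 \Theta=\chi+M+gY
\]
for a smooth function $g$.

There is a constant $c_0>0$ such that both $\Theta$ and $\chi+M$ lie in
$[0,\pi-c_0\sigma]$. Put $C=\max(1,\pi/c_0)$ and
\[
 \Lambda_t(\tilde\zeta)=\re(e^{-i\theta_a}\zeta)
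   +C\,\sigma^{-1}\im(e^{-i\theta_a}\zeta).
\]
By Section~\ref{sec:param}, this is a continuous family of linear forms for
$t\in I$. For $t<\pi/2$ and $0\le\phi\le\pi-c_0\sigma$, we have
$\cos\phi+C\sigma^{-1}\sin\phi\ge1$. Decrease $v_0$ until $v_0(1+C)\le1/2$. Then
\begin{equation}\label{eq:halfplane}
 \cos\phi+C\sigma^{-1}\sin\phi\ge\tfrac12
 \quad\text{whenever $\phi$ is within $v_0\sigma$ of $[0,\pi-c_0\sigma]$.}
\end{equation}

\medskip\noindent\emph{Step 2: choosing the gadgets.}
We use the chain
\[
 T_a\to J_1\to[T_a]\to T_+\to T_-\to J_0\to\underline{T_a}\to\text{mirror}
 \to J_2\to[T_b]\to J_3\to T_b .
\]
The mirror seam is omitted if $M=0$. The joint $J_0$ has the prescribed turn
$\chi$, and $J_1,J_2,J_3$ have adjustable turns $v_1Y,v_2Y,v_3Y$. The types
$T_\pm$ have $c_-<c_a<c_+$, with $c_\pm$ close to $c_a$ as specified in Step~3.
The brackets and the underline only name sheets for later use.

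Each arrow is a steering sequence of accuracy $v_0/100$, given by
Lemma~\ref{lem:steer}. The arrows into $J_1$ and $J_3$ have target $-v_0/2$. The
arrow into $J_2$ has target $g-v_0/2$. All other arrows have target $0$.

For any $v_1,v_2,v_3\in[0,v_0]$, each angle $\theta_j-\theta_a$ is within
$(3/2+11/100)v_0Y\le v_0\sigma$ of $0$, of $\chi$, or of a convex combination of
$\chi+M$ and $\Theta$. Here we take $\theta_0=\theta_a$. By
\eqref{eq:halfplane}, and by continuity at $t=\pi/2$, Lemma~\ref{lem:chain}
applies. From now on all lengths are at least its constant $L$, and large enough
to keep the rows of holes at unit distance. \emph{Whatever further choices we
make, the motion is clean.}

Define $v_1,v_2,v_3$ successively by requiring that the sheet $[T_a]$ have angle
exactly $\theta_a$, and that $[T_b]$ and the last sheet have angle exactly
$\theta_b$. These functions are smooth. Each differs from $v_0/2$ only by
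steering errors, so they take values in $[v_0/4,3v_0/4]$. The last sheet now has
the right direction at all times. It remains to correct its position.

\medskip\noindent\emph{Step 3: closing at the first and last moments.}
Associate with sheet $j$ the vector $V_j=(e_j,u_j(\pi/2))\in\R^2\times\R$. All
these vectors lie on the elliptic cone
\[
 \{(\xi,\eta,x): x^2+(k^{-2}-1)\xi^2=\eta^2,\ \eta>0\}.
\]
Let $V_a$ and $V_b$ be the vectors of the first and last sheets. They are not
proportional: otherwise they would be equal, and the two half-planes would have
the same horizontal direction.

Every sheet up to and including $\underline{T_a}$ has final angle
$\theta_a(\pi/2)$. So $\underline{T_a}$ has vector $V_a$. For $c_\pm$ close to
$c_a$, the vectors $V_\pm$ of $T_\pm$ are close to $V_a$ and on opposite sides of
it. In an elliptic cross section of the cone, the chord $V_+V_-$ then crosses the
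chord $V_aV_b$. Consequently
\begin{equation}\label{eq:chords}
 l_+V_++l_-V_-=l_aV_a+l_bV_b\qquad\text{for some }l_+,l_-,l_a,l_b>0.
\end{equation}

Since $V_+$ and $V_-$ lie on opposite sides of the plane spanned by $V_a$ and
$V_b$, we can lengthen one of $T_\pm$ to obtain
\begin{equation}\label{eq:balance}
 \sum_{j=1}^{N-1}L_jV_j=\lambda_aV_a+\lambda_bV_b
\end{equation}
for some real $\lambda_a,\lambda_b$. Put $q_1=-\lambda_ae_a$, so that
$q_N=\lambda_be_b$.

We also need the base point of $J_0$ to lie on the edge $\eta=0$. By
\eqref{eq:chords}, lengthening $T_\pm$ by $l_\pm$ preserves the form of
\eqref{eq:balance} and moves this base point by $l_be_b$, which increases its
$\eta$-coordinate. Lengthening $\underline{T_a}$ by $l$ also preserves the form
of \eqref{eq:balance}, and moves the base point by $-le_a$, which decreases its
$\eta$-coordinate. A nonnegative multiple of one of these operations puts it on
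the edge.

Let the first sheet follow the first pleating, so that
$\mathbf q_1=-\lambda_a(c_a/s,u_a)$. The last sheet follows the second pleating
exactly when $\mathbf q_N=\lambda_b(c_b/s,u_b)$. The axial coordinates agree by
\eqref{eq:chain} and \eqref{eq:balance}. The error in the shadow is the smooth
function
\[
 Z=\sum_{j=1}^{N-1}L_ju_j-\lambda_au_a-\lambda_bu_b .
\]
At $t=0$ all turns vanish except that of $J_0$, which is a simple fold by
$\Theta(0)$ along the edge. So the chain starts in the position of the wedge,
and $Z(0)=0$. Equation \eqref{eq:balance} gives $Z(\pi/2)=0$. Moreover,
$Z'(\pi/2)$ is purely imaginary, because $s'(\pi/2)=0$ and every
$e^{i\theta_j(\pi/2)}$ is real. It follows that $Z/(iY)$ is regular.

\medskip\noindent\emph{Step 4: closing at all times.}
Lengthen both bracketed sheets by a large amount $R$. This adds $R$ to
$\lambda_a$ and $\lambda_b$, and changes neither $Z$ nor the base point of $J_0$.
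The shadows of the vectors from $J_1$ to $J_2$ and from $J_2$ to $J_3$, measured
between base points, become $Ru_a+B_1$ and $Ru_b+B_2$. Here $B_1$ and $B_2$ are
regular and independent of $R$.

Now add $x_1$, $x_2-x_1$, and $-x_2$ to $v_1$, $v_2$, and $v_3$. This rotates
those two vectors by $Yx_1$ and $Yx_2$, and leaves the angle of the last sheet
unchanged. The chain closes if
\[
 (Ru_a+B_1)(e^{iYx_1}-1)+(Ru_b+B_2)(e^{iYx_2}-1)+Z=0 .
\]
After division by $iRY$, it suffices to solve
\begin{equation}\label{eq:close}
 F:=\Bigl(u_a+\frac{B_1}R\Bigr)\frac{e^{iYx_1}-1}{iY}
   +\Bigl(u_b+\frac{B_2}R\Bigr)\frac{e^{iYx_2}-1}{iY}
   +\frac1R\cdot\frac{Z}{iY}=0 .
\end{equation}
The function $F$ is smooth in $(t,x_1,x_2,1/R)$ and is real at $t=\pi/2$. Hence
$\tilde F$ is smooth too. At $x_1=x_2=1/R=0$, the function $\tilde F$ vanishes,
and its partial derivatives in $x_1$ and $x_2$ are $\tilde u_a$ and
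$\tilde u_b$. By \eqref{eq:indep}, the implicit function theorem, and compactness
of $I$, equation \eqref{eq:close} has a smooth real solution
$x_1(t),x_2(t)=O(1/R)$ for large $R$.

For large $R$ the corrected $v_1,v_2,v_3$ stay in $[0,v_0]$, so the motion is
clean. Its initial position is unchanged because $Y(0)=0$. Its only holes are
those of the four joints.
\end{proof}


\section{Flattening Polyhedral Manifolds}\label{sec:proof}

\subsection{Holes}

It is convenient to give all holes a standard shape. Let $o$ be a point of $P$.
If $o$ is a vertex or lies on an edge, trisect the angle of each face at $o$.
Otherwise divide the full angle at $o$ into six equal parts. On each of the rays
bounding these sectors, mark a \emph{spoke} of length $r$. In each sector, the
two spokes span an isosceles triangle with apex angle at most $\pi/3$, called a
\emph{flap}. The union of the flaps is the \emph{window} of radius $r$ at $o$. We
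require $r$ to be so small that the window meets no edge that misses $o$. It
contains the intrinsic disk of radius $r/2$ about $o$ in its interior. The number
of spokes is bounded in terms of $P$ alone.

Choose the vertical direction so that no edge of $P$ is horizontal and no face is
vertical. This is the meaning of \emph{generic} in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:holes}
For every $\epsilon>0$ there are finitely many pairwise disjoint windows, with
radii summing to less than $\epsilon$, such that the complement $P^\circ$ of
their interiors has a clean rigid flattening $f_t$ with
$|f_t(x)-D_tx|<\epsilon$ for all $x$ and $t$.
\end{lemma}

\begin{proof}
We choose four constants in this order: $\rho$ small, $W$ large, $C$ large, and
$h$ small.

Pleat every face with spacing $h$. Adjacent coplanar faces receive matching
pleats. For each edge between non-coplanar faces, apply Lemma~\ref{lem:wedge}
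with the given $\rho$. Scale and place the resulting model so that it matches the
pleats. Its period is then $\omega=h/\bar k$, where $\bar k$ depends on the edge.
By periodicity and scaling, there is a $W$ independent of $h$ with the following
two properties. Each wedge model agrees with the face pleats, and has no holes,
beyond distance $Wh$ from its edge. Also, every unsquashed pleating and wedge
model moves each point by at most $Wh$.

Cover each hole by a \emph{small window} of radius $2\rho\omega$ with the same
center. At each vertex put a \emph{large window} of some radius
$r\in[2Ch,4Ch]$. For large $C$, the large windows contain all points of a face
that lie within $3Wh$ of two of its edges.

We choose $r$ so that the boundary of the large window misses every small window.
For large $C$, a row of small windows can meet this boundary only on the bases of
flaps adjacent to its own edge. The row makes an angle of at most $\pi/6$ with
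the normal of such a base. So the values of $r$ excluded by one row lie in
intervals of length at most $5\rho\omega$ that repeat with period $\omega$. They
occupy a fraction at most $10\rho$ of $[2Ch,4Ch]$. There are at most four rows
per incident edge, so for small $\rho$ some radius remains. Discard the small
windows inside the large ones.

The remaining windows are pairwise disjoint. An edge of length $l$ contributes
at most $4(l/\omega+1)$ small windows. So the sum of all radii is at most
\[
 8\rho\cdot(\text{total edge length of }P)+O(h),
\]
where the implied constant depends on $C$. This is less than $\epsilon$ for
suitable $\rho$ and $h$.

On $P^\circ$, let each point within $Wh$ of an edge of its face follow the wedge
model of that edge, if there is one. Let all other points follow the face pleats.
This is a well-defined rigid flattening with finitely many panels, and
\[
 |f_t(x)-D_tx|\le|\tilde f_t(x)-x|\le Wh<\epsilon .
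\]

Suppose that $\tilde f_t(x)=\tilde f_t(x')$, so that $|x-x'|\le2Wh$. Let $x$ and
$x'$ lie in faces $F$ and $F'$. For small $h$, these faces intersect. Since $P$
is embedded, both points are within $O(Wh)$ of $F\cap F'$, with a constant
depending only on $P$. For large $C$, this intersection cannot be a single
vertex, because the points lie outside the large windows. If it is an edge, both
points are near that edge and far from all others. If $F=F'$, at most one edge of
$F$ is within $Wh$ of either point. In every case, $x$ and $x'$ are governed by
one wedge model or by one pleated plane. These are clean, so $x=x'$.
\end{proof}

\subsection{Slits}

Instead of removing a window, we can cut along its spokes. Each flap then stays
attached along its base, and we fold it out of the way before flattening.

\begin{lemma}\label{lem:slits}
Suppose that the complement $P^\circ$ of the interiors of finitely many disjoint
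windows has a clean rigid flattening $f_t$. Then $P$, slit along the spokes of
these windows, has a noncrossing rigid flattening.
\end{lemma}

\begin{proof}
Give each flap Cartesian coordinates $(x,y,z)$ in which its base is on the
$x$-axis and its apex is $o=(0,H,0)$. At most one of its spokes lies on an edge
of $P$. If two non-coplanar faces meet there, let the $z$-axis point to the side
where the dihedral angle exceeds $\pi$.

Let $w=H/2n$ for a large integer $n$, and let $\langle y\rangle$ be the distance
from $y$ to $2w\Z$. Keeping $P^\circ$ fixed, fold the flap like an accordion:
\[
 (x,y,0)\longmapsto(x,\ y\cos\phi,\ \langle y\rangle\sin\phi),\qquad
 0\le\phi\le\pi/2 .
\]
Then turn it through a right angle about its base, so that $(x,y,0)$ arrives at
$(x,-\langle y\rangle,0)$. For small $w$, this point lies in $P^\circ$. We have
obtained a rigid folding motion that ends in a piecewise isometric map $\psi$
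from the slit surface to $P^\circ$. Continue with the motion $f_t\circ\psi$. The
concatenation is a rigid flattening with finitely many panels. We must
approximate it by isotopies.

For the first part, take $0<\kappa<w/H$, let $\phi$ run only from $\kappa$ to
$\pi/2-\kappa$, and then turn through the right angle. Throughout this motion
each flap is embedded and stays within $2w$ of its original triangle. Apart from
its base, it projects into the interior of its own infinite sector at $o$. It
lies in $z\ge0$, and meets $z=0$ only within the triangle it vacated. So it avoids
the rest of the material of its own sector. It also avoids the material of an
adjacent sector. If that sector is coplanar, their projections are disjoint.
Otherwise, by our choice of the $z$-axes, the half-prisms over the two sectors
meet only along the common ray.

Nonadjacent sectors meet only at $o$, so they are separated by a positive angle.
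During the accordion fold, a point has height at most $\min(H-y,w)\sin\phi$ and
distance at least $\max(H-y,H(1-\cos\phi))$ from $o$. The ratio of these two
quantities is at most
\[
 \min\Bigl(\sin\phi,\ \frac{w\sin\phi}{H(1-\cos\phi)}\Bigr)\le\sqrt{2w/H}.
\]
During the turn about the base, the ratio is $O(w/H)$. For small $w$, flaps
therefore avoid the material of nonadjacent sectors. All other material is at a
positive distance. So the modified motion is an isotopy of the slit surface. It
ends in an embedding $\psi_\kappa$, and converges uniformly to the first part of
our motion as $\kappa\to0$.

For the second part, extend the isotopy $\tilde f_t$ of $P^\circ$ to an isotopy
$\Phi_t$ of $\R^3$ with $\Phi_0$ the identity. To do this near a time $t'$,
triangulate $\R^3$ with a subdivision of $\tilde f_{t'}(P^\circ)$ as a subcomplex.
Move the vertices of that subcomplex as prescribed and keep the others fixed.
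Composing finitely many such extensions covers $I$. The maps
\[
 D_{\min(t,\,\pi/2-\kappa)}\circ\Phi_t\circ\psi_\kappa
\]
form an isotopy starting at $\psi_\kappa$, and converge uniformly to
$f_t\circ\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The perimeter, the diameter, and the total spoke length of a window are each at
most a constant times its radius, where the constant depends only on $P$. So
part~(b) follows from Lemma~\ref{lem:holes}, applied with a smaller $\epsilon$,
and part~(a) then follows from Lemma~\ref{lem:slits}. Nothing is detached,
because removing disjoint windows disconnects no component of $P$, and every flap
stays attached along its base.
\end{proof}


\section{Shrinking and the Bellows Theorem}\label{sec:bellows}

Certain special polyhedra, called model flexors, change shape substantially under
very small changes of edge lengths; see \cite{FG17}. Theorem~\ref{thm:main}
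gives a related phenomenon for every polyhedron: negligible cuts permit the
enclosed volume to disappear entirely. The volume can even be reduced while the
shape is approximately kept.

\begin{corollary}\label{cor:shrink}
Let $P$ be as in Theorem~\ref{thm:main}, let $0<\lambda<1$, and let $\epsilon>0$.
One can remove polygonal pieces, whose perimeters and diameters sum to less than
$\epsilon$, so that the rest has a rigid folding motion through embeddings that
starts at its given position and stays within $\epsilon$ of the scaling
$x\mapsto rx$ as $r$ decreases from $1$ to $\lambda$.
\end{corollary}

\begin{proof}
Scaling by $\lambda^{1/n}$ is a product of three compressions along the
coordinate axes. For large $n$, the resulting $3n$ consecutive compressions stay
within $\epsilon/3$ of the desired scaling motion on $P$.

Stopping the motion of Lemma~\ref{lem:holes} early approximates any compression
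in a generic direction, and ends at another embedded polyhedral manifold. Apply
this $3n$ times. Each time, perturb the direction to be generic for the current
surface, by so little that the linear motion changes by less than $\epsilon/3$
in total. Make the approximation error in each step less than $\epsilon/9n$, and
likewise the sum of the perimeters and intrinsic diameters of the windows.
Compressions do not increase distances, so the errors at most add. Restrict the
concatenated motion to the material that remains at the end.
\end{proof}

On the other hand, the algebra behind the Bellows Theorem shows that short cuts
must be paid for with many creases.

\begin{proposition}\label{prop:lower}
Let $P$ be connected and without boundary. The least number of panels in a rigid
flattening as in Theorem~\ref{thm:main}(a) or (b) tends to infinity as
$\epsilon\to0$.
\end{proposition}

\begin{proof}
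We use Sabitov's theorem \cite{Sab98,CSW97}. For each closed oriented
triangulated surface there is a polynomial $Q(V,\ell)$, monic in $V$, that
vanishes whenever $V$ is the signed volume and $\ell$ is the list of squared edge
lengths of a placement of the vertices in $\R^3$.

Suppose that a bounded number of panels suffices for arbitrarily small
$\epsilon$. Cap each boundary cycle with a cone, whose apex we keep at the
position of one vertex of the cycle. The new edges have length at most $\epsilon$
at all times. The old edges have constant and bounded lengths, and only finitely
many combinatorial types occur. Hence $Q(V(t),\ell(0))=O(\epsilon^2)$ throughout
the motion.

Let $V_0>0$ be the volume enclosed by $P$. The signed volume $V(t)$ starts at
$V_0+O(\epsilon^2)$ and ends at $0$. So the monic polynomial $Q(\cdot,\ell(0))$,
whose degree is bounded, is $O(\epsilon^2)$ on all of $[0,V_0/2]$. This is
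impossible as $\epsilon\to0$.
\end{proof}


\section{Conclusion}

We have shown that the infimum of the length of cut needed to flatten a
polyhedral manifold with finitely many rigid panels is always zero. For closed
surfaces this is tight in two senses. The infimum is not attained, by the Bellows
Theorem, and it cannot be approached with a bounded number of panels, by
Proposition~\ref{prop:lower}. Because our construction needs cuts, it does not
decide the question of \cite{ADD21} about uncut surfaces with finitely many
moving creases.

Our slits become more numerous as their total length decreases. Does a bounded
number of arbitrarily short slits suffice, for example one near each vertex and
one on each edge? Our proof also gives no explicit bound on the number of
creases, and it would be interesting to know whether a number polynomial in
$1/\epsilon$ is enough. Finally, one can ask about the limit $\epsilon=0$: can
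every polyhedron be flattened without any cuts, using countably many creases of
which none moves?

\end{document}
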